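# A short proof that minimal affine Lagrangian submanifolds form a Fréchet manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opozda proved that the compact minimal affine Lagrangian submanifolds of an almost complex manifold with a closed complex volume form make up a Fréchet manifold modeled on closed $(n-1)$-forms. We give a short proof. We take the usual chart of the regular value theorem at one fixed Sobolev order, and show by a change of variables that it restricts to a chart on smooth forms. The proof uses no Hodge theory, Schauder estimates, elliptic regularity theorems or Nash–Moser theory.

## 1. The theorem

Let $(N,J)$ be an almost complex manifold of real dimension $2n$, with a nowhere vanishing closed complex $n$-form $\Omega$. As in [O], "complex" means that $\Omega(Jv,\dots)=i\,\Omega(v,\dots)$. Let $M$ be a compact connected oriented $n$-manifold without boundary.

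An embedding $f:M\to N$ is *affine Lagrangian* if $Jf_*TM$ is complementary to $f_*TM$, or equivalently if $f^*\Omega$ vanishes nowhere. It is *minimal* if moreover $f^*\Omega=e^{i\theta}\nu$, with $\nu$ a real volume form and $\theta$ a constant. These conditions define subsets
$$\mathcal M_{maL}\subset\mathcal M_{aL}\subset\mathcal M=\operatorname{Emb}(M,N)/\operatorname{Diff}(M).$$
The set $\mathcal M_{aL}$ is open in the Fréchet manifold $\mathcal M$, because nonvanishing of $f^*\Omega$ is a $C^1$-open condition.

Let $\mathcal Z$ be the Fréchet space of smooth closed $(n-1)$-forms on $M$. Let $\mathcal W$ be the Fréchet space of smooth $n$-forms with integral zero.

**Theorem** (Opozda [O, Theorems 1.1 and 4.1]). *Every point of $\mathcal M_{maL}$ has an open neighborhood $\mathcal U\subset\mathcal M_{aL}$ and a diffeomorphism of $\mathcal U$ onto an open set $\mathcal V\subset\mathcal Z\times\mathcal W$ that maps $\mathcal U\cap\mathcal M_{maL}$ onto $\mathcal V\cap(\mathcal Z\times\{0\})$. Thus $\mathcal M_{maL}$, if nonempty, is a Fréchet manifold modeled on $\mathcal Z$ and a submanifold of $\mathcal M_{aL}$.*

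For $n\ge2$ the space $\mathcal Z$ is infinite dimensional, since every ball in $M$ supports a nonzero exact $(n-1)$-form. For $n=1$ we have $\mathcal Z=\mathbb R$, so the words "infinite dimensional" in [O] presuppose $n\ge 2$. The proof below covers all $n\ge1$.

### Previous work

The model for the theorem is McLean's theorem on special Lagrangian submanifolds [M]. There the equation is elliptic, all solutions are smooth, and one Banach space suffices. Here the equation is underdetermined and has nonsmooth solutions. The phase-zero submanifolds are also called *special totally real*; see Lotay and Pacini [LP], who note the failure of ellipticity.

The Banach implicit function theorem still gives a manifold of solutions of finite regularity. The difficulty is to pass to a smooth chart on $C^\infty$ solutions. Opozda's proof, the only one I know, does this as follows.

1. The Hodge decomposition in Hölder spaces turns the problem into a nonlinear second-order equation.
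2. The linearizations of that equation are shown to be elliptic near zero [O, Lemma 4.2].
3. Nonlinear elliptic regularity shows that the implicit function preserves each class $C^{k,a}$ [O, Lemma 4.3].
4. Linear elliptic regularity with Hölder coefficients shows that the linearizations are invertible in every $C^{k,a}$, on a neighborhood independent of $k$ [O, Lemma 4.4].
5. The implicit function theorem is applied again for each $k$, and the resulting graph is flattened.

For the analogous problem of smooth volume-preserving diffeomorphisms, Hamilton [H] uses the Nash–Moser theorem.

### What is new

The contribution of this paper is a proof that needs none of these five steps. We keep the reduction to an equation $P(\gamma)=0$ with linearization $d$, as in [M, O], and reprove it in Step 1. Our chart is
$$F=(\Pi,P),$$
where $\Pi$ is the orthogonal projection onto closed forms in one Sobolev space. The key observation is that the conjugates of $F$ by a smooth family of diffeomorphisms of $M$ form a smooth family. This property passes to $F^{-1}$. A single identity then shows that both maps preserve smooth forms and are smooth in the Fréchet sense. The only partial differential equation we solve directly is $\Delta u=h$ on $\mathbb R^n$.

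Trading smoothness in a parameter for smoothness in space is a known idea. It appears in the "no loss, no gain" argument of Ebin and Marsden [EM], which Bruveris [B] extended to general equivariant maps. It also underlies Angenent's parameter trick [A]; see Shao [S] for a version on manifolds. Our map $F$ need not be equivariant, and we use no result from these papers.

## 2. Standard facts

Smoothness in Fréchet spaces is meant in the sense of [H]. We write $\Gamma(E)$ for the smooth sections of a vector bundle $E\to M$, and $H^k(E)$ for its sections of Sobolev class $H^k$. Besides the inverse function theorem in Hilbert spaces, we use three general facts.

**(A) The charts of $\mathcal M$** ([BF], [KM, §44]). If $\tau:E\to N$ is a diffeomorphism onto an open set, then $\gamma\mapsto[\tau\circ\gamma]$ is a diffeomorphism of $\Gamma(E)$ onto an open subset of $\mathcal M$. These charts define the manifold structure of $\mathcal M$.

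**(B) Sobolev calculus** ([P]). Let $k>n/2$. Then $H^k(E)$ embeds continuously in $C^0(E)$. If $b:E\to E'$ is a smooth fiber-preserving map, not necessarily linear, then $s\mapsto b\circ s$ is a smooth map $H^k(E)\to H^k(E')$. If $b$ also depends smoothly on $t\in\mathbb R^m$, the map is jointly smooth in $(t,s)$, as one sees by regarding $t$ as a constant section of a trivial bundle.

**(C) The exponential law** ([AS], [KM, §§3, 30]). Let $O$ be open in a Fréchet space. A family of sections $(s_a)_{a\in O}$ is a smooth map $O\to\Gamma(E)$ if and only if $(a,x)\mapsto s_a(x)$ is smooth on $O\times M$.

## 3. Proof of the theorem

Put $E=\Lambda^{n-1}T^*M$. Fix an integer $k>n/2$, and define the Hilbert spaces
$$X=H^{k+1}(E),\qquad Z=\{\gamma\in X: d\gamma=0\},\qquad W=\Big\{\mu\in H^k(\Lambda^nT^*M):\int_M\mu=0\Big\}.$$
Choose a Riemannian metric $g$ on $M$, and give $X$ the inner product
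$$\langle\alpha,\beta\rangle=\sum_{j=0}^{k+1}\int_M g(\nabla^j\alpha,\nabla^j\beta)\,d\mathrm{vol}_g .$$
Let $\Pi:X\to Z$ be the orthogonal projection.

For an open subset $O$ of $X$ or of $Z\times W$, let $O^\infty$ be the set of its smooth elements, with the $C^\infty$ topology. It is open in $\Gamma(E)$ or in $\mathcal Z\times\mathcal W$, respectively.

### Step 1. The equation

Let $f$ be a minimal affine Lagrangian embedding. Multiplying $\Omega$ by a constant of modulus one does not change $\mathcal M_{maL}$. We may therefore assume that $f^*\Omega=\nu$ is a real volume form.

The rule $\iota_v\nu\mapsto Jf_*v$ identifies $E$ with a complement of $f_*TM$. Choose a tubular neighborhood $\tau:E\to N$ that equals $f$ on the zero section and has this identification as its vertical derivative there. Put
$$\Theta=\tau^*\operatorname{Im}\Omega,\qquad P(\gamma)=\gamma^*\Theta ,$$
where $\gamma$ is regarded as a map $M\to E$. The value $P(\gamma)_x$ is a smooth function of the 1-jet of $\gamma$ at $x$. By (B), $P$ is a smooth map $X\to H^k(\Lambda^nT^*M)$. We claim that
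$$P(0)=0,\qquad P(X)\subset W,\qquad DP(0)=d. \tag{1}$$

The first identity holds because $f^*\Omega$ is real. By density it suffices to check the other two on smooth $\gamma$. Since $\Theta$ is closed and $\gamma$ is homotopic to the zero section, $\int_MP(\gamma)=0$. If $\gamma=\iota_v\nu$, the variation $f_s=\tau\circ(s\gamma)$ has initial velocity $Jf_*v$. Cartan's formula and $d\Omega=0$ give
$$\frac{d}{ds}\Big|_{s=0}f_s^*\Omega=d\big(f^*\iota_{Jf_*v}\Omega\big)=d(i\,\iota_v\nu)=i\,d\gamma .$$
Taking imaginary parts completes the proof of (1).

Now suppose that $\gamma$ is smooth and $\tau\circ\gamma$ is affine Lagrangian. Then
$$\tau\circ\gamma\text{ is minimal}\iff P(\gamma)=0. \tag{2}$$
Indeed, if $P(\gamma)=0$, then $(\tau\circ\gamma)^*\Omega$ is a real volume form. Conversely, suppose that $(\tau\circ\gamma)^*\Omega=e^{i\theta}\nu'$ with $\theta$ constant and $\nu'$ a real volume form. Then $P(\gamma)=(\sin\theta)\,\nu'$ has integral zero, so $\sin\theta=0$.

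### Step 2. The Hilbert chart

We check that $d:X\to W$ is onto. Using a partition of unity, write $\mu\in W$ as a finite sum of forms $\mu_j=h_j\,dx$, each compactly supported in a coordinate chart, with $h_j\in H^k(\mathbb R^n)$.

Let $u_j$ be the Newton potential of $h_j$, so that $\Delta u_j=h_j$. It is smooth outside $\operatorname{supp}h_j$. It lies in $H^{k+2}_{\rm loc}$, because $\partial_p\partial_qu_j$ has Fourier transform $\xi_p\xi_q|\xi|^{-2}\hat h_j$. Take a cutoff function $\chi_j$, compactly supported in the chart and equal to $1$ near $\operatorname{supp}h_j$. Then
$$\beta_j=\chi_j\,\iota_{\nabla u_j}dx\in X,\qquad\text{and}\qquad d\beta_j-\mu_j=d\chi_j\wedge\iota_{\nabla u_j}dx\ \text{ is smooth.}$$
So $\mu-d\sum_j\beta_j$ is a smooth $n$-form with integral zero. Since $M$ is compact, connected and oriented, this form has a smooth primitive. Hence $\mu\in dX$.

By (1), the smooth map
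$$F=(\Pi,P):X\to Z\times W$$
has derivative $(\Pi,d)$ at $0$. This is an isomorphism, because $d$ is onto and has kernel $Z$. The inverse function theorem gives open neighborhoods $U\subset X$ and $V\subset Z\times W$ of $0$ such that $F:U\to V$ is a diffeomorphism. Since $X$ embeds continuously in $C^1$, we may take $U$ so small that $(\tau\circ\gamma)^*\Omega$ vanishes nowhere for all $\gamma\in U$.

### Step 3. Conjugating the chart

Choose vector fields $v_1,\dots,v_m$ that span every tangent space of $M$. For $t\in\mathbb R^m$, compose their flows:
$$\phi_t=\exp(t_1v_1)\circ\dots\circ\exp(t_mv_m).$$
For each $x\in M$, the map $t\mapsto\phi_t(x)$ is a submersion at $t=0$.

The pullback $T_t=\phi_t^*$ commutes with $d$ and preserves integrals. It is therefore a bounded automorphism of $X$, of $Z$ and of $W$. The map $(t,a)\mapsto T_t^{-1}a$ is continuous on each Sobolev space: the operator norms are locally bounded in $t$, and continuity in $t$ is clear on the dense subspace of smooth forms.

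For a map $G$ between open subsets of these spaces or their products, write
$$G_t=T_t\circ G\circ T_t^{-1}.$$
Although $T_ta$ need not be differentiable in $t$, the following holds.

**Claim.** *The map $(t,\gamma)\mapsto F_t(\gamma)=(\Pi_t\gamma,P_t(\gamma))$ is smooth from $\mathbb R^m\times X$ to $Z\times W$.*

*Proof.* Let $\tilde\phi_t:E\to E$ be the natural lift of $\phi_t$, so that $(T_t^{-1}\gamma)\circ\phi_t=\tilde\phi_t\circ\gamma$. Then
$$P_t(\gamma)=\gamma^*(\tilde\phi_t^*\Theta).$$
Pointwise, this is a smooth function of $t$ and the 1-jet of $\gamma$. It is therefore smooth in $(t,\gamma)$ by (B).

Since $T_tZ=Z$, the operator $\Pi_t$ is the orthogonal projection onto the same space $Z$ for the inner product $\langle T_t^{-1}\alpha,T_t^{-1}\beta\rangle$. This is the Sobolev inner product of the metric $\phi_t^*g$. It is the integral of a bilinear expression in the $(k+1)$-jets of $\alpha$ and $\beta$, with coefficients smooth in $(t,x)$. So it equals $\langle A_t\alpha,\beta\rangle$, where $A_t:X\to X$ depends smoothly on $t$ in operator norm.

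The operator $\Pi A_t|_Z$ represents an equivalent inner product on $Z$, so it is invertible. The orthogonality condition $\Pi A_t(\gamma-\Pi_t\gamma)=0$ now gives
$$\Pi_t=(\Pi A_t|_Z)^{-1}\,\Pi A_t ,$$
which is smooth in $t$. This proves the claim.

The sets
$$\hat U=\{(t,a):T_t^{-1}a\in U\},\qquad \hat V=\{(t,a):T_t^{-1}a\in V\}$$
are open, and $(t,a)\mapsto(t,F_t(a))$ is a smooth bijection $\hat U\to\hat V$. Its derivative is block triangular, with invertible diagonal blocks $I$ and $T_t\circ DF(T_t^{-1}a)\circ T_t^{-1}$. Hence its inverse, $(t,a)\mapsto(t,(F^{-1})_t(a))$, is also smooth.

### Step 4. Restricting the chart to smooth forms

Let $(G,O)$ be either $(F,U)$ or $(F^{-1},V)$. By Step 3, $(t,a)\mapsto G_t(a)$ is smooth on $\hat O$. By the definition of $G_t$,
$$\phi_t^*\big(G(a)\big)=G_t(\phi_t^*a)\qquad(t\in\mathbb R^m,\ a\in O). \tag{3}$$

Restrict $a$ to $O^\infty$. By (C), the map $(t,a)\mapsto\phi_t^*a$ is then smooth into smooth forms, and hence into Sobolev forms. So the right side of (3) is a smooth map from $\mathbb R^m\times O^\infty$ into $Z\times W$ or $X$. Evaluation at a fixed point $x\in M$ is a bounded linear map on these spaces. Therefore
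$$R(t,a)=\big(\phi_t^*G(a)\big)_x$$
is smooth on $\mathbb R^m\times O^\infty$.

Since $t\mapsto\phi_t(x)$ is a submersion at $0$, there is a smooth map $y\mapsto t(y)$, defined near $x$, with $\phi_{t(y)}(x)=y$. Then
$$G(a)_y=\big((D_x\phi_{t(y)})^{-1}\big)^*R(t(y),a),$$
which is smooth in $(a,y)$. The point $x$ was arbitrary. By (C), $G$ takes $O^\infty$ into smooth forms and is smooth for the $C^\infty$ topologies.

This applies to both $F$ and $F^{-1}$, so
$$F:U^\infty\longrightarrow V^\infty\subset\mathcal Z\times\mathcal W$$
is a diffeomorphism between open subsets of Fréchet spaces.

By (A) and the choice of $U$, the set $\mathcal U=\{[\tau\circ\gamma]:\gamma\in U^\infty\}$ is an open neighborhood of $[f]$ in $\mathcal M_{aL}$. The map $[\tau\circ\gamma]\mapsto(\Pi\gamma,P(\gamma))$ is a diffeomorphism of $\mathcal U$ onto $\mathcal V=V^\infty$. By (2), it maps $\mathcal U\cap\mathcal M_{maL}$ onto $\mathcal V\cap(\mathcal Z\times\{0\})$. ∎

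**Remark.** The construction of the chart uses nothing about the smooth form $\Theta$ except (1). It therefore also gives the companion result [O, Theorem 4.9] on Lagrangian surfaces in an almost Kähler 4-manifold with symplectic form $\kappa$. Identify the normal bundle with $T^*M$ by $w\mapsto f^*\iota_w\kappa$, and take $\Theta=\tau^*\kappa$. Then (1) holds by the same argument, and $P(\gamma)=0$ is the Lagrangian condition.
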